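\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\DD}{\mathbb D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\one}{\mathbf 1}
\newcommand{\ls}{\lesssim}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\bf\Large Hardy Spaces, Riesz Transforms and Reverse Inequalities\\
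for Parabolic Operators with Measurable Coefficients
\footnotetext{2020 {\it Mathematics Subject Classification}. 42B30, 42B20, 35K10, 47A60.
\endgraf {\it Key words and phrases}. parabolic operator, Kato square root estimate, Riesz transform, Hardy--Sobolev space, tent space.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $w\in A_2(\R^n)$ and $\cL:=\partial_t-w^{-1}\dv(A\nabla)$, where the complex matrix $A$ is merely measurable in space and time, and let $\DD:=(\nabla,D_t^{1/2})$. We prove the reverse inequality $\|\sqrt{\cL}u\|_p\ls\|\DD u\|_p$ for $p<2$ and $w\in A_p(\R^n)$, down to one Sobolev exponent below the range in which the resolvents of $\cL$ are bounded. It follows from a characterization of the Hardy spaces $H^p_{\cL}$ by the Riesz transform $\DD\cL^{-1/2}$. For $w\equiv1$ we also determine exactly the exponents $p>2$ for which $\DD\cL^{-1/2}$ is bounded on $L^p$. They form a nonempty open interval, described by a reverse H\"older inequality for the gradients of local solutions.
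\end{abstract}

\section{Introduction}\label{s1}

Hardy spaces and Riesz transforms have been studied together since the work of Stein and Weiss \cite{SW} and of Fefferman and Stein \cite{FS}. For an elliptic operator $L=-\dv(A\nabla)$ with measurable coefficients, the starting point is the Kato estimate $\|\sqrt Lu\|_2\sim\|\nabla u\|_2$ of \cite{AHLMT}. Auscher \cite{Au} extended its two halves to $L^p$. Shen \cite{Sh} related the exponents $p>2$ to reverse H\"older inequalities. Hofmann, Mayboroda and McIntosh \cite{HMM} characterized the Hardy spaces of $L$ by $\nabla L^{-1/2}$, and Yang and Zhang \cite{YZ} did so for degenerate elliptic operators.

This article concerns parabolic operators. Let $n\ge1$, let $w\in A_2(\R^n)$, and put $d\mu:=w(x)\,dx\,dt$ on $\R^{n+1}$. We write $\|\cdot\|_p$ for the quasi-norm of $L^p(\mu)$. Let $A=A(x,t)$ be a measurable complex matrix such that, for some $\nu>0$ and all $\xi,\eta\in\mathbb C^n$,
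\[
|A\xi\cdot\bar\eta|\le\nu^{-1}w|\xi||\eta|\qquad\text{and}\qquad \Re(A\xi\cdot\bar\xi)\ge\nu w|\xi|^2\quad\text{a.e.}
\]
The symbols $\nabla$ and $\dv$ refer to $x$. The operators $D_t^{1/2}$ and $H_t$ are the Fourier multipliers in $t$ with symbols $|\tau|^{1/2}$ and $i\operatorname{sgn}\tau$. Set $\DD:=(\nabla,D_t^{1/2})$ and $V:=\{u\in L^2(\mu):\DD u\in L^2(\mu)\}$. Then
\[
\cL:=\partial_t-w^{-1}\dv(A\nabla)
\]
is the operator in $L^2(\mu)$ associated with the form
\[
\mathfrak a(u,v):=\int\Big(w^{-1}A\nabla u\cdot\overline{\nabla v}+H_tD_t^{1/2}u\,\overline{D_t^{1/2}v}\Big)\,d\mu,\qquad u,v\in V.
\]
It is maximal accretive, the domain of $\sqrt{\cL}$ is $V$, and
\begin{equation}\label{kato}
\|\sqrt{\cL}u\|_2\sim\|\DD u\|_2\qquad\text{for all }u\in V.
\end{equation}
This theorem is due to Auscher, Egert and Nystr\"om \cite{AEN} for $w\equiv1$, and to Ataei, Egert and Nystr\"om \cite{AtEN} in general. In particular, $\sqrt{\cL}$ extends to an isomorphism from $\dot V$, the completion of $V$ in the norm $\|\DD u\|_2$, onto $L^2(\mu)$. The \emph{Riesz transform} $\cR:=\DD\cL^{-1/2}$ is thus bounded on $L^2(\mu)$. After reversing time, $\cL^*$ is an operator of the same type.

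The problem is to extend the two halves of \eqref{kato} to $p\ne2$. Coefficients that are independent of time, or regular in time, were considered by Nystr\"om \cite{Ny} and Ouhabaz \cite{Ou}. For measurable coefficients, Baadi, Egert and Kosmala \cite{BEK} recently proved $L^p$ bounds for $\cR$ in the case $1<p\le2$, and Baadi \cite{Ba} treated degenerate operators. By duality, such bounds give the \emph{reverse inequality} $\|\sqrt{\cL}u\|_p\ls\|\DD u\|_p$ for exponents above $2$. To our knowledge, for general $A$, the reverse inequality below $2$, the boundedness of $\cR$ above $2$, and the corresponding Hardy space theory have remained open. We treat these three questions. The main obstacle is that $D_t^{1/2}$ is nonlocal and has a slowly decaying kernel, while the elliptic proofs localize the gradient.

We need some notation. For $X=(x,t)$ and $Y=(y,t')$, let $\rho(X,Y):=\max\{|x-y|_\infty,|t-t'|^{1/2}\}$. A \emph{cube} $Q=Q(X,r)$ is an open $\rho$-ball, with radius $r_Q=r$. We set $\kappa Q:=Q(X,\kappa r)$ and
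\[
\av{f}_{a,Q}:=\Big(\frac1{\mu(Q)}\int_Q|f|^a\,d\mu\Big)^{1/a}.
\]
Let $E_s:=(I+s^2\cL)^{-1}$. The infimum and the supremum of the exponents $a\in[1,\infty]$ for which $\{E_s\}_{s>0}$ is uniformly bounded on $L^a(\mu)$ are denoted by $p_-=p_-(\cL)$ and $p_+=p_+(\cL)$.

For a function $K$, let $K_s(x,t):=s^{-n-2}K(x/s,t/s^2)$. Fix a real $\phi\in C_c^\infty((\frac12,2))$ with $\int_0^\infty\phi^2\,\frac{ds}s=1$, and define $\Phi$ by $\widehat\Phi(\xi,\tau):=\phi((|\xi|^4+\tau^2)^{1/4})$. The \emph{weighted parabolic Hardy quasi-norm} of $g\in L^2(\mu)$ is
\[
\|g\|_{H^p_w}:=\Big\|\Big(\int_0^\infty|\Phi_s*g|^2\,\frac{ds}s\Big)^{1/2}\Big\|_p .
\]
Weighted Littlewood--Paley theory (see \cite{BH,ST}) gives
\begin{equation}\label{LP}
\|g\|_{H^p_w}\sim\|g\|_p\qquad\text{if }1<p<\infty\text{ and }w\in A_p(\R^n).
\end{equation}

\begin{defn}
Let $p\in(0,2]$ and $\psi_m(z):=z^{1/2}(1+z)^{-m}$. For $f\in L^2(\mu)$, put
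\[
S_{\cL}f(X):=\Big(\int_0^\infty\av{\psi_{n+2}(s^2\cL)f}_{2,Q(X,2s)}^2\,\frac{ds}s\Big)^{1/2}.
\]
The \emph{Hardy space} $H^p_{\cL}$ is the completion of $\{f\in L^2(\mu):S_{\cL}f\in L^p(\mu)\}$ for the quasi-norm $\|f\|_{H^p_{\cL}}:=\|S_{\cL}f\|_p$.
\end{defn}

\begin{defn}
Let $p\in(0,2]$. The space $H^p_{\cL,\mathrm{Riesz}}$ is the completion of the set of those $f\in L^2(\mu)$ for which the quasi-norm $\|\cR f\|_{H^p_w}$ is finite.
\end{defn}

\begin{thm}\label{main}
Let $q\in[1,2]$, $w\in A_q(\R^n)$, $D:=nq+2$ and $p\in(0,2]$. The following hold for all $f\in L^2(\mu)$.

{\rm(i)} If $\frac1p<\frac1{p_-}+\frac1D$, then $\|f\|_p\ls\|f\|_{H^p_{\cL}}\ls\|\cR f\|_{H^p_w}$.

{\rm(ii)} If $\frac1p<\frac1q+\frac1D$, then $\|\cR f\|_{H^p_w}\ls\|f\|_{H^p_{\cL}}$.

\noindent When both conditions hold, $H^p_{\cL}=H^p_{\cL,\mathrm{Riesz}}$ with equivalent quasi-norms.
\end{thm}

Proposition \ref{res} shows that $p_-\le\frac{2D}{D+2}$, and that $p_-=1$ when $A$ is real. Together with \eqref{LP}, this gives two corollaries.

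\begin{cor}\label{rev}
Let $p\in(1,2]$, $q\in[1,p]$, $w\in A_q(\R^n)$ and $D:=nq+2$. If $\frac1p<\frac1{p_-}+\frac1D$, then
\[
\|\sqrt{\cL}u\|_p\ls\|\DD u\|_p\qquad\text{for all }u\in\dot V.
\]
The condition holds for every real $A$, and it holds for every complex $A$ if $p>\frac{2D}{D+4}$.
\end{cor}

\begin{cor}
Let $w\equiv1$. Then $H^p_{\cL}=H^p_{\cL,\mathrm{Riesz}}$ for $p\in(\frac{2(n+2)}{n+6},2]$, and for $p\in(\frac{n+2}{n+3},2]$ if $A$ is real. If $n\le2$, the reverse inequality holds for every complex $A$ and every $p\in(1,2]$.
\end{cor}

The reverse inequality for $\cL^*$ also leads to a complete answer above $2$. When $w\equiv1$, we call $u$ a \emph{weak solution} in a cube if $u$ and $\nabla u$ are square integrable there and $\partial_tu=\dv(A\nabla u)$ in the sense of distributions.

\begin{thm}\label{above}
Let $w\equiv1$ and $p\in(2,\infty)$. The following are equivalent.

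{\rm(i)} $\DD\cL^{-1/2}$ is bounded on $L^p$.

{\rm(ii)} $\nabla\cL^{-1/2}$ is bounded on $L^p$.

{\rm(iii)} There is $C$ such that, for every cube $Q$ and every weak solution $u$ in $2Q$,
\begin{equation}\tag{RH$_p$}
\av{\nabla u}_{p,Q}\le C\av{\nabla u}_{2,2Q}.
\end{equation}
The exponents with these properties form an interval $(2,q_+)$ with $q_+\in(2,\infty]$. Moreover, $q_+$ is the supremum of the $p$ for which $\{s\nabla E_s\}_{s>0}$ is uniformly bounded on $L^p$.
\end{thm}

\begin{rem}
(i) If $A$ depends only on $t$, then spatial derivatives of weak solutions are weak solutions, and hence $q_+=\infty$. For $n\ge2$, the stationary solutions of Meyers \cite{Me} show that $q_+$ can be arbitrarily close to $2$.

(ii) For real $A$ and $w\equiv1$, Corollary \ref{rev} is closely related to the regularity problem for $\cL-\partial_\lambda^2$ in the half-space $\{\lambda>0\}$. That special case should be compared with the theorem of Dindo\v s, Pipher and Ulmer \cite{DPU} on real, transversally independent coefficients.

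(iii) We do not claim that the lower endpoints in Theorem \ref{main} are optimal. Theorem \ref{above} is proved only for $w\equiv1$. No result of \cite{Ba,BEK,DPU} is used in our proofs.
\end{rem}

Our method is that of Yang and Zhang \cite{YZ}, which builds on \cite{LY} and \cite{HMM}. One represents the potential $u$ by a function in a tent space, cuts that function into tent space atoms, and obtains compactly supported pieces of $u$. Each piece is estimated by the Kato estimate near its support and by off-diagonal estimates elsewhere. This suits the parabolic problem because only $u$ is localized, and $D_t^{1/2}u$ never is.

A function $\beta\in V$ is called an \emph{atom} for the cube $Q$ if
\[
\supp\beta\subset Q,\qquad\|\beta\|_2\le r_Q\,\mu(Q)^{1/2},\qquad\|\DD\beta\|_2\le\mu(Q)^{1/2}.
\]
For numbers $\lambda_k\ge0$ and sets $Q_k$, put
\[
[\lambda_k,Q_k]_p:=\Big\|\sum_k\lambda_k^{p/2}\one_{Q_k}\Big\|_2^{2/p}.
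\]
Functionals of this kind appear in \cite{ST}. They allow atoms to be used for $p>1$ as well.

\begin{thm}\label{atomic}
Let $p\in(0,2)$ and $u\in\dot V$. Let $\Lambda$ denote either $\|\DD u\|_{H^p_w}$ or $\|\sqrt{\cL}u\|_{H^p_{\cL}}$, and suppose that $\Lambda<\infty$. Then $u$ is the limit in $\dot V$ of finite sums $\sum_k\lambda_k\beta_k$, where $\beta_k$ is an atom for $Q_k$ and $[\lambda_k,Q_k]_p\ls\Lambda$.
\end{thm}

Unlike in \cite{YZ}, the same atoms describe both sides of Theorem \ref{main}. To sum them we combine atoms of equal size before applying the off-diagonal estimates, using a maximal function argument in the manner of Frazier and Jawerth \cite{FJ}. The use of resolvents in place of a semigroup follows \cite{AE}. The passage from the reverse inequality to Theorem \ref{above} follows the elliptic arguments of Shen \cite{Sh} and of Auscher and Coulhon \cite{AC}.

Section \ref{s2} collects the tools. Theorems \ref{atomic}, \ref{main} and \ref{above} are proved in Sections \ref{s3}, \ref{s4} and \ref{s5}, respectively.

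Throughout, $w\in A_q(\R^n)$ with $q\in[1,2]$, and $D:=nq+2$. Implicit constants may depend on $\cL$ and on the fixed exponents, but not on functions, cubes or scales. An operator is \emph{bounded on} $L^p$ if it satisfies the $L^p$ estimate on $L^2\cap L^p$. We write $\dv_wG:=w^{-1}\dv(wG)$, $U_0(Q):=Q$, and $U_i(Q):=2^iQ\setminus2^{i-1}Q$ for $i\ge1$.

\section{Preliminaries}\label{s2}

\subsection{Muckenhoupt weights and parabolic cubes}

The $A_q$ condition gives, for every cube $Q$ and $\kappa\ge1$,
\begin{equation}\label{doub}
\mu(\kappa Q)\ls\kappa^D\mu(Q)\qquad\text{and}\qquad\frac1{|Q|}\int_Q|g|\,dx\,dt\ls\av g_{q,Q}.
\end{equation}
Let $\cM_\theta g(X):=\sup_{Q\ni X}\av g_{\theta,Q}$. The Fefferman--Stein inequality for doubling measures \cite{GLY} states that
\begin{equation}\label{FS}
\Big\|\Big(\sum_j(\cM_\theta g_j)^2\Big)^{1/2}\Big\|_p\ls\Big\|\Big(\sum_j|g_j|^2\Big)^{1/2}\Big\|_p\qquad\text{if }0<\theta<\min\{p,2\}.
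\end{equation}
Let $M$ be the maximal operator over cubes with respect to Lebesgue measure. As $w\in A_2$, it is bounded on $L^2(\mu;L^r(\frac{ds}s))$ for $1<r<\infty$; see \cite{BH,ST}.

Let $\cD_j$ be the family of \emph{dyadic cubes} $2^j(k+[0,1)^n)\times4^j(l+[0,1))$ with $(k,l)\in\Z^{n+1}$. For $I\in\cD_j$, put $\ell(I):=2^j$, and let $Q_I\supset I$ be the concentric cube of radius $2^j$. For $I,J\in\cD_j$, put $\gamma(I,J):=1+2^{-j}\rho(I,J)$. Then $\sum_I\gamma(I,J)^{-N}\ls1$ for $N>n+2$, and \eqref{doub} yields
\begin{equation}\label{shift}
\mu(I)\ls\gamma(I,J)^D\mu(J),\qquad\av g_{\theta,I}\ls\gamma(I,J)^{D/\theta}\cM_\theta g(X)\quad\text{for }X\in J.
\end{equation}
Suppose that $l\le j$, that $J\in\cD_j$, and that $g$ is constant on each cube of $\cD_l$. Then $\sup_J|g|^\theta\ls2^{(j-l)D}\av g_{\theta,J}^\theta$, and hence
\begin{equation}\label{step}
\av g_{a,J}\ls2^{(j-l)D(\frac1\theta-\frac1a)}\av g_{\theta,J}\qquad\text{for }0<\theta\le a.
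\end{equation}

\begin{lem}\label{sum}
Let $p\in(0,2)$ and $\lambda_k\ge0$. Let $Q_k$ be cubes, and let $\Omega_k\subset Q_k$ satisfy $\mu(Q_k)\le\kappa\mu(\Omega_k)$. If $h_k$ vanishes outside $Q_k$ and $\av{h_k}_{2,Q_k}\le1$, then
\[
\Big\|\sum_k\lambda_k|h_k|\Big\|_p^{p/2}\le\Big\|\sum_k(\lambda_k|h_k|)^{p/2}\Big\|_2\ls\kappa\,[\lambda_k,\Omega_k]_p^{p/2}.
\]
\end{lem}

\begin{proof}
The first inequality holds because $p/2<1$. Let $e:=(4/p)'<2$ and $0\le g\in L^2(\mu)$. By the H\"older inequality,
\[
\int|h_k|^{p/2}g\,d\mu\le\mu(Q_k)\av g_{e,Q_k}\le\kappa\int_{\Omega_k}\cM_eg\,d\mu.
\]
Multiply by $\lambda_k^{p/2}$, sum in $k$, and use the boundedness of $\cM_e$ on $L^2(\mu)$.
\end{proof}

\subsection{The parabolic gradient}

For a function $F$ on $\R^{n+1}\times(0,\infty)$ and a given $p\in(0,2]$, let
\[
\cG F:=\Big(\int_0^\infty|F(\cdot,s)|^2\frac{ds}s\Big)^{1/2},\qquad F^*(X,s):=\sup_Y\frac{|F(Y,s)|}{(1+\rho(X,Y)/s)^{1+2(n+2)/p}}.
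\]
If $F(\cdot,s)$ has its spectrum in $\supp\widehat{\Phi_s}$, then Peetre's inequality (see \cite{BH,ST}) gives $F^*(\cdot,s)^{p/2}\ls M(|F(\cdot,s)|^{p/2})$. The vector-valued bound for $M$ with $r=4/p$ then implies
\begin{equation}\label{peetre}
\|\cG(F^*)\|_p\ls\|\cG F\|_p.
\end{equation}

For $u\in V$, put $h_u(\cdot,s):=s^{-1}\Phi_s*u$. On $\supp\widehat\Phi$ we can write $1=\widehat{K'}\cdot i\xi+\widehat{K''}|\tau|^{1/2}$, where $\widehat{K'}$ and $\widehat{K''}$ belong to $C_c^\infty$ and $\widehat{K''}$ vanishes near $\{\tau=0\}$. With $K:=(K',K'')$, this gives
\begin{equation}\label{hu}
h_u(\cdot,s)=K_s*\Phi_s*\DD u.
\end{equation}
We use \eqref{hu} to define $h_u$ for all $u\in\dot V$.

\begin{lem}\label{grad}
Let $u\in\dot V$. Then $\|\cG(h_u^*)\|_p\ls\|\DD u\|_{H^p_w}$ for $p\in(0,2]$, and $\|\DD u\|_{H^p_w}\ls\|\cG h_u\|_p$ for $p\in(\frac23,2]$.
\end{lem}

\begin{proof}
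By \eqref{hu}, $h_u^*\ls(\Phi_s*\DD u)^*$, so the first estimate follows from \eqref{peetre}.

Take a Schwartz function $\Psi$ with $\widehat\Psi=1$ on $\supp\widehat\Phi$. Then $\Phi_s*\DD u=(\DD\Psi)_s*h_u(\cdot,s)$, and $|\DD\Psi(x,t)|\ls(1+|x|)^{-N}(1+|t|)^{-3/2}$ for every $N$. Choose $\vartheta\in(\frac23,\min\{p,1\})$, and let $M_t$ be the maximal operator in $t$ alone. The function $h_u^*(x,\cdot,s)$ is comparable to a constant on each interval of length $s^2$. Therefore
\[
|\Phi_s*\DD u(x,t)|^\vartheta\ls\sum_{j\in\Z}(1+|j|)^{-3\vartheta/2}\,h_u^*(x,t+js^2,s)^\vartheta\ls M_t\big(h_u^*(x,\cdot,s)^\vartheta\big)(t).
\]
Apply the Fefferman--Stein inequality in $t$ for each fixed $x$, and then \eqref{peetre}.
\end{proof}

There is a Schwartz function $\Theta$ of integral $1$ with $\int_\epsilon^r\Phi_s*\Phi_s\frac{ds}s=\Theta_\epsilon-\Theta_r$. For $g\in L^2(\mu)$ we have $\Theta_\epsilon*g\to g$ as $\epsilon\to0$ and $\Theta_r*g\to0$ as $r\to\infty$. These limits hold almost everywhere, and hence in $L^2(\mu)$, since the functions are dominated by $Mg$.

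\begin{lem}\label{sob}
If $0\le\frac12-\frac1b<\frac1D$, then $\av v_{b,Q}\ls\mu(Q)^{-1/2}(\|v\|_2+r_Q\|\DD v\|_2)$ for all $v\in V$ and all cubes $Q$.
\end{lem}

\begin{proof}
Let $r:=r_Q$, let $\Psi$ be a Schwartz function and let $s\le r$. We have $\|\Psi_s*g\|_2\ls\|g\|_2$ and, by \eqref{doub}, $\sup_Q|\Psi_s*g|\ls(r/s)^{D/2}\mu(Q)^{-1/2}\|g\|_2$. Hence
\[
\av{\Psi_s*g}_{b,Q}\ls(r/s)^{D(\frac12-\frac1b)}\mu(Q)^{-1/2}\|g\|_2.
\]
Apply this to the identity $v=\Theta_r*v+\int_0^r(\Phi*K*\Phi)_s*\DD v\,ds$, which follows from \eqref{hu}.
\end{proof}

The next lemma estimates the half derivative of a truncated function by local quantities.

\begin{lem}\label{cut}
Let $\chi\in C_c^\infty(\R^{n+1})$ satisfy $|\chi|+\sigma|\nabla\chi|+\sigma^2|\partial_t\chi|\ls1$. Suppose that, near $\supp\chi$, the functions $v,\nabla v,g,G$ belong to $L^2(\mu)$ and $\partial_tv=g+\dv_wG$. Then $\chi v\in V$ and
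\[
\|\DD(\chi v)\|_2\ls\big\|\one_{\supp\chi}\,(\sigma^{-1}|v|+|\nabla v|+\sigma|g|+|G|)\big\|_2.
\]
\end{lem}

\begin{proof}
The function $v_1:=\chi v$ satisfies $\partial_tv_1=g_1+\dv_w(\chi G)$ with $g_1:=\chi g+v\,\partial_t\chi-G\cdot\nabla\chi$. Take the Fourier transform in $t$, pair with $\widehat{v_1}(\cdot,\tau)$ in $L^2(w\,dx)$, take absolute values and integrate in $\tau$. This gives $\|D_t^{1/2}v_1\|_2^2\le\|g_1\|_2\|v_1\|_2+\|\chi G\|_2\|\nabla v_1\|_2$, and the lemma follows.
\end{proof}

\subsection{Off-diagonal estimates for $\cL$}

\begin{defn}
Let $1\le a\le b\le\infty$. A family $\{P_s\}_{s>0}$ of bounded operators on $L^2(\mu)$ belongs to $\cO(a,b)$ if, for every $N$,
\begin{equation}\label{od}
\av{P_s(\one_If)}_{b,J}\le C_N\gamma(I,J)^{-N}\av f_{a,I}
\end{equation}
for all $j\in\Z$, $s\in(2^{j-1},2^j]$, $I,J\in\cD_j$ and $f\in L^2(\mu)$.
\end{defn}

We use the following rules freely.
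\begin{itemize}
\item The class $\cO(a,b)$ grows when $a$ increases or $b$ decreases. A family in $\cO(a,b)$ followed by one in $\cO(b,c)$ lies in $\cO(a,c)$. Taking adjoints maps $\cO(a,b)$ into $\cO(b',a')$, by \eqref{shift}.
\item By Schur's test, families in $\cO(a,a)$ are uniformly bounded on $L^a(\mu)$. Those in $\cO(2,2)$ satisfy $\|\one_{\Omega_1}P_s\one_{\Omega_2}\|_{2\to2}\ls(1+\rho(\Omega_1,\Omega_2)/s)^{-N}$ for all $N$ and all measurable sets $\Omega_1,\Omega_2$.
\item Suppose that $P\in\cO(a_0,b_0)$ and that \eqref{od} holds for $(a_1,b_1)$ with some $N\in\R$. By the Riesz--Thorin theorem, $P\in\cO(a,b)$ for all strictly intermediate pairs. In particular, a family in $\cO(2,2)$ that is uniformly bounded on $L^r(\mu)$ belongs to $\cO(a,a)$ for $a$ strictly between $r$ and $2$.
\item For a Schwartz function $\Psi$, the operators $f\mapsto\Psi_s*f$ belong to $\cO(q,\infty)$, by \eqref{doub}.
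\end{itemize}

\begin{prop}\label{res}
The following statements hold for $\cL$ and for $\cL^*$.

{\rm(i)} There is $c>0$ such that, for all measurable $\Omega_1,\Omega_2$,
\[
\|\one_{\Omega_1}E_s\one_{\Omega_2}\|_{2\to2}+\|\one_{\Omega_1}s\nabla E_s\one_{\Omega_2}\|_{2\to2}\ls e^{-c\rho(\Omega_1,\Omega_2)/s}.
\]

{\rm(ii)} If $0\le\frac12-\frac1b<\frac1D$, then $E_s\in\cO(2,b)\cap\cO(b',2)$. Hence $p_-\le\frac{2D}{D+2}$ and $p_+>2$.

{\rm(iii)} If $p_-<a\le2\le b<p_+$, then $E_s^m\in\cO(a,2)\cap\cO(2,b)$ for all large $m$.

{\rm(iv)} If $A$ is real, then $p_-=1$.
\end{prop}

\begin{proof}
(i) This is proved in \cite{AtEN}; we recall the argument. Let $u:=E_sf$ and
\[
\varphi:=\delta\max\{1,\ s^{-1}\min\{\rho(\cdot,\Omega_2),\rho(\Omega_1,\Omega_2)\}\},
\]
so that $s|\nabla\varphi|+s^2|\partial_t\varphi|\ls\delta$. Test $u+s^2\cL u=f$ with $e^{2\varphi}u$. The time derivative contributes the real part $-s^2\int\partial_t\varphi\,e^{2\varphi}|u|^2d\mu$. For small $\delta$ we obtain $\|e^\varphi u\|_2+s\|e^\varphi\nabla u\|_2\ls\|e^\varphi f\|_2$, which gives (i).

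(ii) Let $u:=E_s(\one_If)$, and let $\chi$ be a cutoff for $Q_J$ supported in $2Q_J$. We have $\partial_tu=s^{-2}(\one_If-u)+\dv_w(w^{-1}A\nabla u)$. Lemma \ref{cut} and (i) give $\|\chi u\|_2+s\|\DD(\chi u)\|_2\ls\gamma(I,J)^{-N}\|\one_If\|_2$. Lemma \ref{sob} and \eqref{shift} now show that $E_s\in\cO(2,b)$. The same fact for $E_s^*$ gives $E_s\in\cO(b',2)$.

(iii) Fix $a_0\in(p_-,a)$ and an exponent $b_0>2$ allowed in (ii). Then $E_s\in\cO(r,r)$ for all $r\in[a_0,2]$. Interpolate these estimates with $\cO(b_0',2)$, giving the latter a small fixed weight. We find $\eta>0$ such that, for every $r\in[a,2]$, $E_s\in\cO(r_1,r)$ with $\frac1{r_1}=\frac1r+\eta$. Finitely many compositions give $E_s^m\in\cO(a,2)$. The other claim follows by duality, since $p_+(\cL)=p_-(\cL^*)'$.

(iv) Let $f\le1$ be real, and test the equation for $u=E_sf$ with $(u-1)_+$. The time derivative contributes zero, so $\|(u-1)_+\|_2^2\le\int(f-1)(u-1)_+\,d\mu\le0$. The same holds for $E_s^*$. Thus $E_s^*$ is uniformly bounded on $L^\infty$, and $E_s$ on $L^1(\mu)$.
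\end{proof}

The operator $\cL$ is injective and maximal accretive. We may therefore use the following facts (see \cite[Chapters 5 and 7]{Ha}). If $\psi(z)=z^\alpha(1+z)^{-\beta}$ with $0<\alpha<\beta$, then
\begin{equation}\label{quad}
\int_0^\infty\|\psi(s^2\cL)f\|_2^2\,\frac{ds}s\sim\|f\|_2^2,\qquad
\int_0^\infty\psi(s^2\cL)f\,\frac{ds}s=c_\psi f\quad\text{with }c_\psi>0,
\end{equation}
where the second integral converges in $L^2(\mu)$ as an improper integral. The same holds for $\cL^*$. By duality,
\begin{equation}\label{dquad}
\Big\|\int_0^\infty\psi(s^2\cL)F(\cdot,s)\,\frac{ds}s\Big\|_2\ls\|\cG F\|_2.
\end{equation}

\begin{lem}\label{poly}
Let $N\ge1$ be an integer and $Z_r:=\cL^{-1/2}(I-E_r)^N$. If $\delta:=\rho(\Omega_1,\Omega_2)\ge r$, then
\[
\|\one_{\Omega_1}r^{-1}Z_r\one_{\Omega_2}\|_{2\to2}+\|\one_{\Omega_1}\nabla Z_r\one_{\Omega_2}\|_{2\to2}\ls(r/\delta)^{2N-1}.
\]
\end{lem}

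\begin{proof}
By \eqref{quad} and \eqref{kato}, $Z_rf=c\int_0^\infty E_s^{N+1}(I-E_r)^Nf\,ds$, with convergence in $V$. We estimate the integrand between $\Omega_2$ and $\Omega_1$ by Proposition \ref{res}(i), which is stable under composition.

For $s\ge r$ the integrand equals $(r/s)^{2N}E_s(I-E_s)^NE_r^N$. It is therefore $O((r/s)^{2N}e^{-c\delta/s})$, with an extra factor $s^{-1}$ for its gradient. For $s\le r$ it is $O(e^{-c\delta/r})$. Expanding $(I-E_r)^N$, we see that its gradient is a combination of $\nabla E_s^{N+1}$ and of $\nabla E_r^iE_s^{N+1}$ with $i\ge1$. It is thus $O(s^{-1}e^{-c\delta/s}+r^{-1}e^{-c\delta/r})$. Integrating in $s$ finishes the proof.
\end{proof}

\subsection{Weighted tent spaces}

For a dyadic cube $I$, let $W_I:=I\times(\ell(I)/2,\ell(I)]$. Define
\[
\alpha_I(F):=\Big(\frac1{\mu(I)}\iint_{W_I}|F|^2\,d\mu\,\frac{ds}s\Big)^{1/2},\qquad
\alpha_j(F):=\sum_{I\in\cD_j}\alpha_I(F)\one_I,\qquad
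\cA F:=\Big(\sum_j\alpha_j(F)^2\Big)^{1/2}.
\]
The \emph{tent space} $T^p$ has the quasi-norm $\|F\|_{T^p}:=\|\cA F\|_p$. Note that $\|F\|_{T^2}=\|\cG F\|_2$.

Let $F(\cdot,s):=\psi_{n+2}(s^2\cL)f$. By \eqref{doub} and \eqref{shift}, $\cA F\ls S_{\cL}f\ls(\sum_j(\cM_\theta\alpha_j(F))^2)^{1/2}$ for every $\theta>0$. So \eqref{FS} gives
\begin{equation}\label{cone}
\|f\|_{H^p_{\cL}}\sim\|\psi_{n+2}(s^2\cL)f\|_{T^p}.
\end{equation}

A \emph{tent atom} for $I$ is a function $F$ supported in $I\times(0,\ell(I)]$ with $\|F\|_{T^2}\le\mu(I)^{1/2}$. The next lemma is a form of the decomposition of Coifman, Meyer and Stein \cite{CMS}.

\begin{lem}\label{tent}
Let $p\in(0,2)$ and $F\in T^p\cap T^2$. Then $F=\sum_k\lambda_kF_k$ pointwise and in $T^2$, where $F_k$ is a tent atom for $I_k$ and $[\lambda_k,I_k]_p\ls\|F\|_{T^p}$.
\end{lem}

\begin{proof}
Let $O_i:=\{\cA F>2^i\}$. Let $\mathcal I_i$ consist of the dyadic cubes $I$ with
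\[
\mu(I\cap O_i)>\tfrac12\mu(I)\ge\mu(I\cap O_{i+1}).
\]
Each $I$ with $\alpha_I(F)>0$ belongs to exactly one $\mathcal I_i$. For a maximal cube $J$ of $\mathcal I_i$, let $F_{i,J}$ be the restriction of $F$ to the union of the $W_I$ with $I\in\mathcal I_i$ and $I\subset J$. These pieces have disjoint supports and add up to $F$, and
\[
\|F_{i,J}\|_{T^2}^2=\sum_I\alpha_I(F)^2\mu(I)\le2\int_{J\setminus O_{i+1}}(\cA F)^2\,d\mu\le4^{i+2}\mu(J).
\]
Take $2^{i+2}$ as the coefficient of this piece. For fixed $i$ the cubes $J$ are disjoint. They lie in the set $O_i^*$ where the dyadic $\mu$-maximal function of $\one_{O_i}$ exceeds $\frac12$. The sets $O_i^*$ decrease and $\mu(O_i^*)\le2\mu(O_i)$. Hence
\[
[\lambda_k,I_k]_p^p\ls\Big\|\sum_i2^{ip/2}\one_{O_i^*}\Big\|_2^2\ls\sum_i2^{ip}\mu(O_i^*)\ls\|F\|_{T^p}^p.\qedhere
\]
\end{proof}

Lemma \ref{sum}, applied to the functions $\cG F_k$, shows that $\|\cG F\|_p\ls\|F\|_{T^p}$ for $F\in T^2$ and $p\le2$. Also $\cA F\ls\cG(F^*)$. So Lemma \ref{grad} gives, for $u\in\dot V$,
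\begin{equation}\label{TL}
\|h_u\|_{T^p}\ls\|\DD u\|_{H^p_w}\ \ (0<p\le2),\qquad\|\DD u\|_{H^p_w}\ls\|h_u\|_{T^p}\ \ (\tfrac23<p\le2).
\end{equation}

\section{Proof of Theorem \ref{atomic}}\label{s3}

In this section $P_\sigma$ denotes either the convolution $f\mapsto\Phi_\sigma*f$ or the resolvent $E_\sigma$. In both cases
\begin{equation}\label{dt}
\partial_tP_\sigma f=\sigma^{-2}P'_\sigma f+\sigma^{-1}\dv_wP''_\sigma f,\qquad\text{with }P_\sigma,\ \sigma\nabla P_\sigma,\ P'_\sigma,\ P''_\sigma\in\cO(2,2).
\end{equation}
In the first case $P'_\sigma f=(\partial_t\Phi)_\sigma*f$ and $P''_\sigma=0$. In the second, $P'_\sigma=I-E_\sigma$ and $P''_\sigma=w^{-1}A\,\sigma\nabla E_\sigma$. For $F\in T^2$ vanishing outside some strip $\epsilon\le\sigma\le1/\epsilon$, define
\[
\pi F:=\int_0^\infty P_\sigma F(\cdot,\sigma)\,d\sigma\in V.
\]

\begin{lem}\label{pi}
The map $\pi$ extends to a bounded operator from $T^2$ to $\dot V$. Let $u\in\dot V$. In the first case $u=\pi h_u$. In the second case $u=c\,\pi\big(\psi_{n+2}(\sigma^2\cL)\sqrt{\cL}u\big)$ for a constant $c>0$.
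\end{lem}

\begin{proof}
In the first case, $\Phi_s*\Phi_\sigma=0$ unless $s/4<\sigma<4s$. So $|h_{\pi F}(\cdot,s)|\ls\int_{s/4}^{4s}M(F(\cdot,\sigma))\frac{d\sigma}\sigma$. By \eqref{LP} and \eqref{TL} with $p=2$, we get $\|\DD\pi F\|_2\ls\|F\|_{T^2}$. Moreover,
\[
\DD\pi(h_u\one_{\epsilon\le\sigma\le1/\epsilon})=(\Theta_\epsilon-\Theta_{1/\epsilon})*\DD u\to\DD u\quad\text{in }L^2(\mu).
\]
In the second case, $\sqrt{\cL}\pi F=\int_0^\infty\psi_1(\sigma^2\cL)F(\cdot,\sigma)\frac{d\sigma}\sigma$. The claims follow from \eqref{kato}, \eqref{dquad}, and \eqref{quad} with $\psi=\psi_1\psi_{n+2}$.
\end{proof}

\begin{lem}\label{mol}
For every $N\ge1$ there is $C$ with the following property. If $F$ is a tent atom for $I$, then $\pi F=C\sum_{i\ge0}2^{-iN}\beta_i$ in $\dot V$, where $\beta_i$ is an atom for $2^{i+2}Q_I$.
\end{lem}

\begin{proof}
Let $r:=\ell(I)$ and $v_\sigma:=P_\sigma F(\cdot,\sigma)$. The integral $v:=\int_0^rv_\sigma\,d\sigma$ converges in $L^2(\mu)$, and $\|v\|_2\ls r\mu(I)^{1/2}$ by the Cauchy--Schwarz inequality. By Lemma \ref{pi} and the closedness of $\DD$, we have $v=\pi F\in V$ and $\|\DD v\|_2\ls\mu(I)^{1/2}$.

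Take a smooth partition of unity $1=\sum_{i\ge0}\chi_i$ such that $\supp\chi_i\subset2^{i+2}Q_I$, $\chi_i=0$ on $2^iQ_I$ for $i\ge1$, and $|\nabla\chi_i|^2+|\partial_t\chi_i|\ls(2^ir)^{-2}$. Let $i\ge1$ and $\sigma\le r$. The distance from $\supp\chi_i$ to $I$ is at least $2^{i-1}r$. So \eqref{dt} and Lemma \ref{cut} give
\[
\sigma^{-1}\|\chi_iv_\sigma\|_2+\|\DD(\chi_iv_\sigma)\|_2\ls\sigma^{-1}\Big(\frac\sigma{2^ir}\Big)^N\|F(\cdot,\sigma)\|_2.
\]
Integrating over $0<\sigma\le r$, we obtain
\[
r^{-1}\|\chi_iv\|_2+\|\DD(\chi_iv)\|_2\ls2^{-iN}\mu(I)^{1/2}.
\]
This also holds for $i=0$, because $\chi_0v=v-\sum_{i\ge1}\chi_iv$. Put $\beta_i:=C^{-1}2^{iN}\chi_iv$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{atomic}]
By Lemma \ref{pi}, \eqref{TL} and \eqref{cone}, for either choice of $\Lambda$ we have $u=\pi F$ with $F\in T^2$ and $\|F\|_{T^p}\ls\Lambda$. Decompose $F$ by Lemma \ref{tent}, and apply Lemma \ref{mol} with $N>2D/p$. This gives
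\[
u=\sum_k\lambda_k\pi F_k=C\sum_k\sum_{i\ge0}2^{-iN}\lambda_k\beta_{k,i},
\]
where $\beta_{k,i}$ is an atom for $Q_{k,i}:=2^{i+2}Q_{I_k}$ and the iterated series converges in $\dot V$. So $u$ is a limit of finite subsums. By Lemma \ref{sum} with $h_k=\one_{Q_{k,i}}$, $\Omega_k=I_k$ and $\kappa\sim2^{iD}$,
\[
\Big\|\sum_{i,k}(2^{-iN}\lambda_k)^{p/2}\one_{Q_{k,i}}\Big\|_2\ls\sum_i2^{-iNp/2}\,2^{iD}\,[\lambda_k,I_k]_p^{p/2}\ls\Lambda^{p/2}.
\]
This bounds every finite subsum as required.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s4}

The following estimate for sums of atoms gives both directions of the theorem.

\begin{prop}\label{syn}
Let $a\in[1,2]$ and $P\in\cO(a,2)$. Put $Tu(\cdot,s):=s^{-1}P_su$, and assume that $\|Tu\|_{T^2}\ls\|\DD u\|_2$ for $u\in V$. Let $p\in(0,2)$ satisfy $\frac1p<\frac1a+\frac1D$. Then, for every finite sum $u=\sum_k\lambda_k\beta_k$ in which $\beta_k$ is an atom for $Q_k$,
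\[
\|Tu\|_{T^p}\ls[\lambda_k,Q_k]_p.
\]
\end{prop}

\begin{proof}
Fix $X$, and let $u^X$ be the sum of the terms $\lambda_k\beta_k$ with $X\notin8Q_k$. Then
\begin{equation}\label{split}
\cA(Tu)(X)\le\sum_k\lambda_k\one_{8Q_k}(X)\,\cA(T\beta_k)(X)+\cA(Tu^X)(X).
\end{equation}
We have $\|\cA(T\beta_k)\|_2\ls\mu(Q_k)^{1/2}$. By Lemma \ref{sum}, the first term has $L^p(\mu)$ quasi-norm $\ls[\lambda_k,Q_k]_p$.

For $l\in\Z$, let $\mathcal K_l:=\{k:2^{l-1}<r_{Q_k}\le2^l\}$, and put
\[
u_l^X:=\sum_{k\in\mathcal K_l,\ X\notin8Q_k}\lambda_k|\beta_k|,\qquad
b_l:=\sum_{I\in\cD_l}\Big(\sum_{k\in\mathcal K_l,\ Q_k\cap I\ne\emptyset}\lambda_k\Big)\one_I.
\]
The function $b_l$ does not depend on $X$. The size condition on atoms and \eqref{doub} give
\begin{equation}\label{bl}
\av{u_l^X}_{2,I}\ls2^l\,b_l|_I\quad\text{for }I\in\cD_l,\qquad\text{and}\qquad\sum_lb_l\le\sum_k\lambda_k\one_{4Q_k}.
\end{equation}
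Choose $\theta\le a$ with $\theta<p$ and $\epsilon:=1-D(\frac1\theta-\frac1a)>0$. Let $J\in\cD_j$ contain $X$. By \eqref{od}, with $N$ as large as we wish,
\[
\alpha_J(Tu^X)\ls\sum_lB_{j,l},\qquad B_{j,l}:=2^{-j}\sum_{J'\in\cD_j}\gamma(J,J')^{-N}\av{u_l^X}_{a,J'}.
\]

\emph{Case 1) $l\le j$.} Since $a\le2$, \eqref{bl} gives $\av{u_l^X}_{a,J'}\ls2^l\av{b_l}_{a,J'}$. By \eqref{step} and \eqref{shift},
\[
B_{j,l}\ls2^{l-j}\,2^{(j-l)D(\frac1\theta-\frac1a)}\sum_{J'}\gamma(J,J')^{-N}\av{b_l}_{\theta,J'}\ls2^{-\epsilon(j-l)}\cM_\theta b_l(X).
\]

\emph{Case 2) $l>j$.} The function $u_l^X$ vanishes on $Q(X,3\cdot2^l)$. So only cubes $J'$ with $\gamma(J,J')\ge2^{l-j}$ contribute. Let $I\in\cD_l$ contain $J'$. By \eqref{doub}, \eqref{bl} and \eqref{shift},
\[
\av{u_l^X}_{a,J'}\ls2^{(l-j)D/2}\av{u_l^X}_{2,I}\ls2^{(l-j)D/2}\,2^l\av{b_l}_{\theta,J'}\ls2^j\gamma(J,J')^{1+\frac D2+\frac D\theta}\cM_\theta b_l(X).
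\]
For large $N$, it follows that $B_{j,l}\ls2^{-(l-j)}\cM_\theta b_l(X)$.

The two cases and Young's inequality give $\cA(Tu^X)(X)\ls(\sum_l(\cM_\theta b_l(X))^2)^{1/2}$. By \eqref{FS}, \eqref{bl} and Lemma \ref{sum}, the $L^p(\mu)$ quasi-norm of the right side is
\[
\ls\Big\|\sum_lb_l\Big\|_p\le\Big\|\sum_k\lambda_k\one_{4Q_k}\Big\|_p\ls[\lambda_k,Q_k]_p.
\]
Together with \eqref{split}, this completes the proof.
\end{proof}

\begin{lem}\label{power}
If $p\in(\frac D{D+1},2)$, $m\ge n+2$ and $f\in L^2(\mu)$, then $\|f\|_{H^p_{\cL}}\ls\|\psi_m(s^2\cL)f\|_{T^p}$.
\end{lem}

\begin{proof}
Put $F_m(\cdot,s):=\psi_m(s^2\cL)f$. The identity $\frac d{d\sigma}(\sigma^{2m}E_\sigma^m)=2m\sigma^{2m-1}E_\sigma^{m+1}$ implies
\[
F_m(\cdot,s)=2m\int_0^s\Big(\frac\sigma s\Big)^{2m-1}F_{m+1}(\cdot,\sigma)\,\frac{d\sigma}\sigma.
\]
Choose $\theta\in(\frac D{D+1},p)$. By the Minkowski inequality and \eqref{step},
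\[
\alpha_j(F_m)\ls\sum_{l\le j}2^{-(j-l)\left(2m-1-D(\frac1\theta-\frac12)\right)}\cM_\theta\big(\alpha_l(F_{m+1})\big).
\]
Here $D(\frac1\theta-\frac12)<\frac D2+1\le n+2<2m-1$. So \eqref{FS} gives $\|F_m\|_{T^p}\ls\|F_{m+1}\|_{T^p}$ for every $m\ge n+2$. Iterate this and use \eqref{cone}.
\end{proof}

\begin{lem}\label{Lp}
If $p\in(0,2)$ and $f\in L^2(\mu)$, then $\|f\|_p\ls\|f\|_{H^p_{\cL}}$.
\end{lem}

\begin{proof}
We may assume that the right side is finite. Fix $N$ with $(2N-1)p>2D$, let $Z_s$ be as in Lemma \ref{poly}, and put
\[
\widetilde\pi F:=\int_0^\infty s^{-1}Z_sF(\cdot,s)\,\frac{ds}s.
\]
We have $s^{-1}Z_s=\psi(s^2\cL)$ with $\psi(z)=z^{N-1/2}(1+z)^{-N}$. By \eqref{dquad}, $\widetilde\pi$ is bounded from $T^2$ to $L^2(\mu)$. By \eqref{quad}, $f=c\,\widetilde\pi F$ for $F:=\psi_{n+2}(s^2\cL)f$. Decomposing $F$ by Lemma \ref{tent}, we get $|f|\le c\sum_k\lambda_k|\widetilde\pi F_k|$ almost everywhere. Moreover,
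\[
\|\one_{U_i(Q_{I_k})}\widetilde\pi F_k\|_2\ls2^{-i(2N-1)}\mu(I_k)^{1/2}.
\]
For $i\le1$ this is the $L^2$ bound, and for $i\ge2$ it follows from Lemma \ref{poly} and the Cauchy--Schwarz inequality in $s$. Applying Lemma \ref{sum} for each $i$, we conclude that
\[
\|f\|_p^{p/2}\ls\sum_i2^{-i(2N-1)p/2}\,2^{iD}\,[\lambda_k,I_k]_p^{p/2}\ls\|f\|_{H^p_{\cL}}^{p/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $p=2$, use \eqref{kato}, \eqref{LP} and \eqref{quad}. So let $p<2$. Either hypothesis implies $p>\frac D{D+1}\ge\frac34$. Write $f=\sqrt{\cL}u$ with $u\in\dot V$, so that $\cR f=\DD u$.

(i) The first inequality is Lemma \ref{Lp}. For the second, choose $a\in(p_-,2]$ with $\frac1p<\frac1a+\frac1D$. By Proposition \ref{res}(iii), for some $m\ge n+2$,
\[
P_s:=s^2\cL E_s^m=E_s^{m-1}-E_s^m\in\cO(a,2).
\]
The associated operator is $Tv=\psi_m(s^2\cL)\sqrt{\cL}v$. It is bounded from $\dot V$ to $T^2$ by \eqref{kato} and \eqref{quad}. Approximate $u$ as in Theorem \ref{atomic}, with $\Lambda=\|\DD u\|_{H^p_w}$. Proposition \ref{syn} and the Fatou lemma give $\|Tu\|_{T^p}\ls\|\DD u\|_{H^p_w}$. Now apply Lemma \ref{power}.

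(ii) Take $P_sv:=\Phi_s*v$, so that $P\in\cO(q,2)$ and $Tv=h_v$. This operator is bounded from $\dot V$ to $T^2$ by \eqref{TL} and \eqref{LP}. Approximate $u$ as in Theorem \ref{atomic}, now with $\Lambda=\|f\|_{H^p_{\cL}}$. Proposition \ref{syn} and the Fatou lemma give $\|h_u\|_{T^p}\ls\|f\|_{H^p_{\cL}}$. The second estimate in \eqref{TL} finishes the proof.

When both conditions hold, the two spaces are completions of the same set for equivalent quasi-norms.
\end{proof}

\section{Proof of Theorem \ref{above}}\label{s5}

In this section $w\equiv1$ and $D=n+2$. Let $\cL_0:=\partial_t-\Delta$ and $B:=A-I$, so that $\cL=\cL_0-\dv(B\nabla)$. By the parabolic Sobolev inequality, $\dot V\subset L^{2D/(D-2)}$.

By density, $\mathfrak a(u,v)=(\sqrt{\cL}u,\sqrt{\cL^*}v)$ for $u,v\in\dot V$. Hence $\cL$ is an isomorphism from $\dot V$ onto its antidual. We write $\DD^*G$ for the functional $v\mapsto(G,\DD v)$. The operators
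\[
\Sigma:=\cL^{-1/2}\dv=-(\nabla(\cL^*)^{-1/2})^*,\qquad\Pi:=\nabla\cL^{-1}\dv=\nabla\cL^{-1/2}\,\Sigma
\]
are bounded on $L^2$.

We need three facts about the heat operator. First, $\DD\cL_0^{-1}\DD^*$ is bounded on $L^a$ for $1<a<\infty$, by the Marcinkiewicz multiplier theorem. Second, the kernel of $\nabla\cL_0^{-1}$ is $O(\rho(X,Y)^{1-D})$, so the Hardy--Littlewood--Sobolev inequality gives
\begin{equation}\label{hls}
\|\nabla\cL_0^{-1}g\|_b\ls\|g\|_r\qquad\text{if }1<r<b<\infty\text{ and }\tfrac1r=\tfrac1b+\tfrac1D.
\end{equation}
Third, the kernel of $(I+\cL_0)^{-1}$ and its gradient lie in $L^r$ for $1\le r<\frac D{D-1}$. By Young's inequality,
\begin{equation}\label{young}
\|(I+\cL_0)^{-1}(g+\dv G)\|_b\ls\|g\|_a+\|G\|_a\qquad\text{if }0\le\tfrac1a-\tfrac1b<\tfrac1D.
\end{equation}

We also use a real-variable criterion. It is a special case of \cite[Theorem 3.1 and Section 5]{AM}; see also \cite{Sh}.

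\begin{lem}[\cite{AM}]\label{AM}
Let $2<p<b<\infty$ and $F,g\in L^2$. Suppose that on every cube $Q$ we can write $F=F_Q+H_Q$ with
\[
\av{F_Q}_{2,Q}\le C\inf_Q\cM_2g,\qquad\av{H_Q}_{b,Q}\le C\inf_Q(\cM_2F+\cM_2g).
\]
Then $\|F\|_p\ls\|g\|_p$.
\end{lem}

\begin{lem}\label{boot}
Let $a,p\in[2,\infty)$.

{\rm(i)} If $\{s\nabla E_s\}$ is uniformly bounded on $L^a$, then $\frac1{p_+}\le\max\{\frac1a-\frac1D,0\}$.

{\rm(ii)} If $a<p_+$ and $\nabla\cL^{-1/2}$ is bounded on $L^a$, then $\{s\nabla E_s\}$ is uniformly bounded on $L^a$.

{\rm(iii)} If $p>2$ and $\nabla\cL^{-1/2}$ is bounded on $L^r$ for every $r\in[2,\min\{p,p_+\})$, then $p_+>p$.
\end{lem}

\begin{proof}
(i) The function $u:=E_sf$ satisfies $(I+s^2\cL_0)u=f+s^2\dv(B\nabla u)$. Rescaling \eqref{young}, we get $\|E_sf\|_b\ls s^{-D(\frac1a-\frac1b)}\|f\|_a$ whenever $0\le\frac1a-\frac1b<\frac1D$. Interpolation with $\cO(2,2)$ gives $E_s\in\cO(a_1,b_1)\subset\cO(b_1,b_1)$, with $b_1$ as close to $b$ as we wish. So $p_+\ge b$.

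(ii) We have $s\nabla E_s=\nabla\cL^{-1/2}(s\sqrt{\cL}E_s)$ and $s\sqrt{\cL}E_s=\frac2\pi\int_0^\infty s\cL E_\sigma E_s\,d\sigma$. The integrand equals both $s^{-1}E_\sigma(I-E_s)$ and $s\sigma^{-2}(I-E_\sigma)E_s$. Its norm on $L^a$ is therefore $\ls\min\{s^{-1},s\sigma^{-2}\}$, whose integral is independent of $s$.

(iii) Suppose that $p_+\le p$. Then (ii) and (i) apply to every $a\in[2,p_+)$. Letting $a\to p_+$ gives a contradiction.
\end{proof}

The next lemma is the dual form of a Riesz transform bound below $2$, which is the subject of \cite{BEK}. We include a proof for completeness.

\begin{lem}\label{adj}
The operator $\Sigma$ is bounded on $L^p$ for $2<p<p_+$.
\end{lem}

\begin{proof}
Choose $b\in(p,p_+)$, an integer $m$ with $E_s^m\in\cO(2,b)$, and an integer $N>D$. Let $F:=\Sigma g$. For a cube $Q$ of radius $r$, put $F_Q:=(I-E_r^m)^NF$ and $H_Q:=F-F_Q$.

The operator $I-(I-E_r^m)^N$ is a polynomial in $E_r^m$ without constant term, so it belongs to $\cO(2,b)$. Hence $\av{H_Q}_{b,Q}\ls\inf_Q\cM_2F$.

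The operator $(I-E_r)^N\Sigma$ is uniformly bounded on $L^2$. By Lemma \ref{poly} for $\cL^*$, it has off-diagonal decay of order $2N-1$. Splitting $g$ over $2^{i+1}Q$ and the annuli outside it, we find
\[
\av{(I-E_r)^N\Sigma g}_{2,2^iQ}\ls\inf_Q\cM_2g\qquad\text{for all }i\ge0.
\]
Now $F_Q$ is obtained from $(I-E_r)^N\Sigma g$ by applying $(I+E_r+\dots+E_r^{m-1})^N\in\cO(2,2)$. Thus $\av{F_Q}_{2,Q}\ls\inf_Q\cM_2g$, and Lemma \ref{AM} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{above}]
By the parabolic Gehring lemma \cite{GS} and a covering argument, (RH$_p$) implies (RH$_b$) for some $b>p$. By the higher integrability theorem for parabolic systems \cite{GS}, (RH$_p$) holds for some $p>2$. So the exponents satisfying (iii) form a nonempty interval $(2,q_+)$. Clearly (i) implies (ii).

\emph{Step 1. {\rm(iii)} implies {\rm(i)}.} Take $b>p$ for which (RH$_b$) holds, and let $a\in(2,p]$. Given $G\in L^2$ and a cube $Q$, write $\Pi G=F_Q+H_Q$ with $F_Q:=\Pi(\one_{2Q}G)$. Then $\av{F_Q}_{2,2Q}\ls\av G_{2,2Q}$, and $H_Q$ is the gradient of a weak solution in $2Q$. Hence
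\[
\av{H_Q}_{b,Q}\ls\av{H_Q}_{2,2Q}\ls\av{\Pi G}_{2,2Q}+\av G_{2,2Q}.
\]
By Lemma \ref{AM}, $\Pi$ is bounded on $L^a$.

Next let $G\in L^2\cap L^a$, $u:=\cL^{-1}\DD^*G$ and $u_0:=\cL_0^{-1}\DD^*G$. Then
\[
\nabla u=\nabla u_0+\Pi(B\nabla u_0)\qquad\text{and}\qquad\cL_0u=\DD^*G+\dv(B\nabla u).
\]
The first identity gives $\|\nabla u\|_a\ls\|G\|_a$, and the second then gives $\|\DD u\|_a\ls\|G\|_a$. By duality, $\DD(\cL^*)^{-1}\DD^*$ is bounded on $L^{a'}$.

Assume in addition that $a<p_+$. Then $a'>p_-(\cL^*)$, so Corollary \ref{rev} applies to $\cL^*$ on $L^{a'}$. For $f\in L^2\cap L^a$, $G\in L^2\cap L^{a'}$ and $v:=(\cL^*)^{-1}\DD^*G$, we obtain
\[
|(\cR f,G)|=|\mathfrak a(\cL^{-1/2}f,v)|=|(f,\sqrt{\cL^*}v)|\ls\|f\|_a\|\DD v\|_{a'}\ls\|f\|_a\|G\|_{a'}.
\]
Thus $\cR$ is bounded on $L^a$ whenever $2\le a\le p$ and $a<p_+$. Lemma \ref{boot}(iii) shows that $p_+>p$, so $a=p$ is allowed.

\emph{Step 2. {\rm(ii)} implies {\rm(iii)}.} By interpolation and Lemma \ref{boot}(iii), $p_+>p$. By Lemma \ref{adj}, $\Pi=\nabla\cL^{-1/2}\Sigma$ is bounded on $L^b$ for $2\le b\le p$.

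Let $u$ be a weak solution in $2Q$. The operator bounds are invariant under parabolic scaling, so we may assume that $r_Q=1$. Let $\varphi(x)$ be a bump function of integral one on the spatial cube of $2Q$. The equation shows that $|\frac d{dt}\int u\varphi\,dx|\ls\|\nabla u(\cdot,t)\|_{L^2}$. By the Poincar\'e inequality in $x$, after subtracting a constant we have
\begin{equation}\label{poin}
\|u\|_{L^2(2Q)}\ls\|\nabla u\|_{L^2(2Q)}.
\end{equation}
For $\chi\in C_c^\infty(2Q)$, Lemma \ref{cut} shows that $v:=\chi u\in V$, and
\begin{equation}\label{loc}
\cL v=g+\dv G,\qquad g:=u\,\partial_t\chi-A\nabla u\cdot\nabla\chi,\qquad G:=-uA\nabla\chi.
\end{equation}

Suppose that $u,\nabla u\in L^a(\kappa Q)$ for some $\kappa\in(1,2]$ and $a\in[2,p)$. Let $b\in(a,p]$ satisfy $\frac1a-\frac1b<\frac1D$, and let $1<\kappa_2<\kappa_1<\kappa$. First take $\chi$ supported in $\kappa Q$ and equal to one on $\kappa_1Q$. Since $(I+\cL_0)v=v+g+\dv(G+B\nabla v)$, \eqref{young} gives $u\in L^b(\kappa_1Q)$.

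Now take $\chi$ supported in $\kappa_1Q$ and equal to one on $\kappa_2Q$. Then $G\in L^b$ and $g\in L^a$, both with compact support. By the Sobolev inequality, $v_0:=\cL_0^{-1}g$ is well defined in $\dot V$, and $\|\nabla v_0\|_b\ls\|g\|_a$ by \eqref{hls}. Moreover,
\[
\nabla v=\nabla v_0+\Pi(G+B\nabla v_0)\in L^b.
\]
So $u,\nabla u\in L^b(\kappa_2Q)$, with norms controlled by those in $L^a(\kappa Q)$. Starting from $a=2$ and \eqref{poin}, we reach (RH$_p$) in finitely many steps.

\emph{Step 3. The description of $q_+$.} If $2<p<q_+$, then $p<p_+$ by Step 1, and $\{s\nabla E_s\}$ is uniformly bounded on $L^p$ by Lemma \ref{boot}(ii).

Conversely, suppose that this family is uniformly bounded on $L^p$, and let $2<a<p$. Then $s\nabla E_s\in\cO(a,a)$, and $p_+>p$ by Lemma \ref{boot}(i). Hence $E_s^m\in\cO(2,a)$ for some $m$. Also $sE_s\dv=-(s\nabla E_s^*)^*\in\cO(2,2)$. It follows that $s\nabla E_s^{m+1}$, $s\nabla E_s^{m+2}$ and $s^2\nabla E_s^{m+2}\dv$ belong to $\cO(2,a)$.

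Let $u$ be as in \eqref{poin}, and use \eqref{loc} with $\chi=1$ on $\frac32Q$. Since $\frac d{ds}E_s^{m+1}=-2(m+1)s\cL E_s^{m+2}$,
\[
\nabla v=\nabla E_1^{m+1}v+2(m+1)\int_0^1s\nabla E_s^{m+2}(g+\dv G)\,ds,
\]
where the improper integral converges in $L^2$. The functions $g$ and $G$ vanish on $\frac32Q$. By \eqref{od}, the $L^a(Q)$ norm of the integrand is therefore $\ls\|g\|_2+\|G\|_2$, uniformly for $s\le1$. The first term has $L^a(Q)$ norm $\ls\|v\|_2$. With \eqref{poin}, this proves (RH$_a$). Hence $q_+\ge p$, which completes the proof.
\end{proof}

\end{document}
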